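\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{sperner}{Sperner's Theorem}
\newtheorem*{chains}{Chain Partition Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{Kissing numbers and equilateral sets in the tropical norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T^n$ be the space $\R^{n+1}$ modulo the constant vectors, where the norm of a vector is its largest coordinate minus its smallest.
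The unit ball is the Voronoi cell of the root lattice $A_n$.
We show that its Hadwiger (translative kissing) number equals $T_{n+1}-1$ for every $n$, where $T_m$ is the central trinomial coefficient.
Previously this number was known for $n\leq 3$, the last case being the theorem of Larman and Zong (1999) on the rhombic dodecahedron.
We also prove the conjecture of Rosenmann (2026) that a largest equilateral set in $\T^n$ has $\binom{n+1}{\lfloor (n+1)/2\rfloor}$ points.
For $n\geq 3$ the extremal set is essentially unique, and for all $n$ the Borsuk number of $\T^n$ has the same value.

The main tools are Sperner's theorem and a random rule for sharing out the boundary points of a lattice tiling.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Notation}
Throughout, $n\geq 1$ is an integer, $N=n+1$, and $[N]=\{1,\dots,N\}$.
We write $x(a)$, $a\in[N]$, for the coordinates of $x\in\R^N$.
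The indicator vector of $A\subseteq[N]$ is $\one_A$, and $\one=\one_{[N]}$.
The vectors $\lfloor x\rfloor$ and $\lceil x\rceil$ are obtained by rounding each coordinate, and $\Sigma x$ is the sum of the coordinates of $x$.

The \emph{tropical norm} (or variation norm) is
\[ \norm{x}=\max_{a\in[N]}x(a)-\min_{a\in[N]}x(a)=\max_{a,b\in[N]}\bigl(x(a)-x(b)\bigr). \]
It is a norm on the $n$-dimensional space $\T^n=\R^N/\R\one$, whose unit ball we denote by $B$.
We use the same symbol for a point of $\T^n$ and for a representative of it.
Differences $x(a)-x(b)$ do not depend on the representative.

The \emph{central trinomial coefficient} $T_N$ is the number of vectors in $\{-1,0,1\}^N$ with coordinate sum $0$.

\section{Introduction}
\begin{definition}
Let $X$ be a finite-dimensional real normed space.
\begin{enumerate}
\item The \emph{Hadwiger number} $H(X)$ is the largest number of non-overlapping translates of the unit ball that all touch the unit ball.
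Equivalently, it is the largest number of vectors of norm $2$ with mutual distances at least $2$.
\item The \emph{equilateral number} $e(X)$ is the largest size of a set in which all non-zero distances are equal.
\item The \emph{Borsuk number} $\beta(X)$ is the least $m$ such that each bounded set of positive diameter splits into at most $m$ sets of smaller diameter.
\item The \emph{chromatic number} $\chi(X)$ is the least number of colours in a colouring of $X$ in which points at distance $1$ get different colours.
\end{enumerate}
\end{definition}
There are few spaces besides $\ell_\infty^n$ for which any of these numbers is known in all dimensions.
In this paper we give all four for $\T^n$.
If $\T^n$ is identified with the hyperplane $\Sigma x=0$, then $B$ becomes the Voronoi cell of the root lattice $A_n=\{c\in\Z^N:\Sigma c=0\}$.
It is a regular hexagon for $n=2$ and a rhombic dodecahedron for $n=3$.

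\subsection{Previous work}
A general reference for the four parameters is the survey \cite{SwSurvey}.

Hadwiger \cite{Hadwiger} showed that $H(X)\leq 3^n-1$ for each $n$-dimensional $X$, and Groemer \cite{Groemer} showed that equality holds only when the unit ball is a parallelotope.
In all other normed planes the value is $6$ (Gr\"unbaum \cite{Grunbaum}).
Exact values in arbitrary dimension can be obtained by taking Cartesian products with planar bodies (Zong \cite{Zong}).
Otherwise they are rare, and have been found one dimension at a time.
The following is one of them.
\begin{theorem}[Larman and Zong \cite{LZ}]\label{thm:LZ}
The Hadwiger number of the rhombic dodecahedron is $18$, that is, $H(\T^3)=18$.
\end{theorem}
To our knowledge, $H(\T^n)$ has not been determined for any $n\geq4$, and no upper bound better than the general one has been published.

Petty \cite{Petty} showed that $e(X)\leq 2^n$ for each $n$-dimensional $X$.
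In $\T^n$ the vectors $\frac12\one_A$ with $|A|=\lfloor N/2\rfloor$ are at mutual distance $1$, which gives
\begin{equation}\label{eq:lower}
e(\T^n)\geq\binom{N}{\lfloor N/2\rfloor}.
\end{equation}
Rosenmann \cite{Rosenmann} shows that this is best possible when $n\leq3$, and in all dimensions among the sets with common distance $1$ that lie on a sphere of radius $1/2$.
As he points out, these results appeared earlier in work of Swanepoel on Steiner trees in this norm \cite{Sw07}.
The general case was left open.
\begin{conjecture}[Rosenmann \cite{Rosenmann}]\label{conj:e}
Equality holds in \eqref{eq:lower} for all $n$.
\end{conjecture}
The difficulty is that a set of diameter $1$ in $\T^n$ need not fit into a ball of radius $1/2$.
An example is the equilateral set $\{\one_{[j]}:j\in[N]\}$ for $n\geq 2$.

Bachoc, Bellitto, Moustrou and P\^echer \cite{BBMP} proved that the largest density of a measurable subset of $\T^n$ avoiding distance $1$ is $2^{-n}$.
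Rosenmann \cite{Rosenmann} gave a detailed proof that $\chi(\T^n)\leq2^n$ and verified equality for $n\leq 3$.
He conjectured equality for all $n$, also for the integer points of $\T^n$.

\subsection{Overview of new results}
Our main result extends Theorem~\ref{thm:LZ} to all dimensions.
\begin{theorem}\label{thm:H}
For all $n\geq1$, $H(\T^n)=T_{n+1}-1$.
\end{theorem}
This is the number of cells that touch a given cell in the Voronoi tiling of $A_n$.
Thus no arrangement of translates does better than the tiling, and the Hadwiger number of $B$ equals its lattice kissing number.
The usual asymptotic formula for $T_N$ gives
\[ H(\T^n)\sim\frac{3\sqrt3}{2\sqrt{\pi n}}\,3^n\quad\text{as }n\to\infty. \]
In any normed space, the Hadwiger number is the largest degree that occurs in minimum-distance graphs and in minimal spanning trees (see \cite{SwSurvey}).
\begin{corollary}
The largest degree of a vertex of a minimum-distance graph, or of a minimal spanning tree, of a finite subset of $\T^n$ is $T_{n+1}-1$.
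\end{corollary}

The idea behind Theorem~\ref{thm:H} is that the sphere of radius $2$ is covered by the $T_N-1$ unit balls centred at the shortest points of $A_n$.
Each of these balls has diameter exactly $2$, so it may contain many points of a kissing configuration on its boundary.
We therefore discard part of its boundary at random, in such a way that no two remaining points are at distance $2$.
The work lies in choosing the distribution so that each point of the sphere is still covered at least once on average.

The next theorem confirms Conjecture~\ref{conj:e}.
\begin{theorem}\label{thm:e}
For all $n\geq1$,
\[ e(\T^n)=\beta(\T^n)=\binom{N}{\lfloor N/2\rfloor}. \]
If $n\geq3$, then each equilateral set of this size with common distance $1$ is a translate of $\{\frac12\one_A:|A|=r\}$, where $r=\lfloor N/2\rfloor$ or $r=\lceil N/2\rceil$.
\end{theorem}
The uniqueness statement fails for $n=2$, as the set $\{\one_{[j]}:j\in[3]\}$ shows.
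Table~\ref{table} lists the first few values.

\begin{table}[h]
\centering
\begin{tabular}{l|rrrrrrr}
$n$ & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
$H(\T^n)$ & 2 & 6 & 18 & 50 & 140 & 392 & 1106\\
$3^n-1$ & 2 & 8 & 26 & 80 & 242 & 728 & 2186\\ \hline
$e(\T^n)=\beta(\T^n)$ & 2 & 3 & 6 & 10 & 20 & 35 & 70\\
$2^n$ & 2 & 4 & 8 & 16 & 32 & 64 & 128
\end{tabular}
\medskip
\caption{The values in Theorems~\ref{thm:H} and \ref{thm:e}, with the general upper bounds for $H$ and $e$.}\label{table}
\end{table}

We also record that Rosenmann's conjecture on the chromatic number is true.
\begin{proposition}\label{prop:chi}
At least $2^n$ colours are needed to colour the integer points of $\T^n$ so that points at distance $2$ get different colours.
Consequently, $\chi(\T^n)=2^n$.
\end{proposition}
We do not regard this as a new theorem.
The density bound in \cite{BBMP} is proved by passing to this same discrete graph, and that part of the argument does not use measurability.
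We include a short version of it.

The proof of Theorem~\ref{thm:H} is specific to $A_n$, and we do not know the answer to the following.
\begin{question}
Does the Hadwiger number of the Voronoi cell of every root lattice equal the number of cells that touch it in the Voronoi tiling?
\end{question}

\subsection{Organisation of the paper}
Theorem~\ref{thm:e} is proved in Section~\ref{sec:sperner}.
In Section~\ref{sec:orders} we introduce the random orders that decide which boundary points are kept, and reduce Theorem~\ref{thm:H} to a covering estimate.
Section~\ref{sec:binomial} contains an inequality for binomial coefficients, which is used in Section~\ref{sec:H} to prove that estimate.
Proposition~\ref{prop:chi} is proved in Section~\ref{sec:chi}.

\section{Sperner's theorem and sets of diameter one}\label{sec:sperner}
We use two classical results, due to Sperner \cite{Sperner} and to de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk \cite{BTK}.
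\begin{sperner}
A family of subsets of $[N]$, none of which contains another, has at most $\binom{N}{\lfloor N/2\rfloor}$ members.
Equality holds only for the family of all $r$-subsets, where $r=\lfloor N/2\rfloor$ or $r=\lceil N/2\rceil$.
\end{sperner}
\begin{chains}
The subsets of $[N]$ can be partitioned into $\binom{N}{\lfloor N/2\rfloor}$ chains.
\end{chains}

Let $S\subset\T^n$ have diameter $1$.
For $a,b\in[N]$ put
\[ \rho(a,b)=\sup_{x\in S}\bigl(x(a)-x(b)\bigr). \]
Then $\rho(a,a)=0$, $\rho(a,c)\leq\rho(a,b)+\rho(b,c)$ and $\rho(a,b)+\rho(b,a)\leq1$.
It follows that
\[ Q=\{x\in\T^n: x(a)-x(b)\leq\rho(a,b)\text{ for all }a,b\in[N]\} \]
is a polytope of diameter $1$ that contains $S$.

For $x\in Q$, write $a\succeq_x b$ if $x(a)-x(b)=\rho(a,b)$.
This relation is reflexive, and it is transitive by the triangle inequality for $\rho$.
Let $M(x)$ be the set of its maximal elements, that is, of those $a$ for which $b\succeq_x a$ implies $a\succeq_x b$.
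(Lemmens and Scheutzow \cite{LS} use a related encoding by extreme elements for periodic orbits in the sup-norm.)

\begin{lemma}\label{lem:max}
Let $x,y\in Q$ with $\norm{x-y}=1$.
Let $I$ and $J$ be the sets of coordinates where $x-y$ is largest and smallest, respectively.
Then
\begin{enumerate}
\item $a\succeq_x b$ and $\rho(a,b)+\rho(b,a)=1$ for all $a\in I$ and $b\in J$;
\item $I\cap M(y)=\varnothing$ and $I\cap M(x)\neq\varnothing$.
\end{enumerate}
In particular, $M(x)\not\subseteq M(y)$.
\end{lemma}
\begin{proof}
For $a\in I$ and $b\in J$,
\[ 1=\bigl(x(a)-x(b)\bigr)+\bigl(y(b)-y(a)\bigr)\leq\rho(a,b)+\rho(b,a)\leq1. \]
This gives (1), and also $b\succeq_y a$.
We cannot have $a\succeq_y b$ as well, since then $\rho(a,b)+\rho(b,a)=0$.
Hence $a\notin M(y)$.

Next, if $a\in I$ and $c\succeq_x a$, then
\[ (x-y)(c)-(x-y)(a)=\rho(c,a)-\bigl(y(c)-y(a)\bigr)\geq0, \]
so $c\in I$.
Each element lies below some maximal element, so $I$ meets $M(x)$.
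\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:e}]
Let $m=\binom{N}{\lfloor N/2\rfloor}$.
By \eqref{eq:lower}, $m\leq e(\T^n)\leq\beta(\T^n)$.
To show that $\beta(\T^n)\leq m$, let $S$ have diameter $1$ and define $Q$ as above.
Partition the subsets of $[N]$ into $m$ chains, and colour each vertex $v$ of $Q$ with the chain that contains $M(v)$.
By Lemma~\ref{lem:max}, applied in both orders, vertices of the same colour are at distance less than $1$.
As there are finitely many vertices, these distances are at most $1-\delta$ for some $\delta>0$.

By Carath\'eodory's theorem, each $x\in S$ is a convex combination of at most $N$ vertices of $Q$.
Hence $x=\frac1Nv+(1-\frac1N)q$ for some vertex $v$ and some $q\in Q$.
Give $x$ the colour of $v$.
Two points of the same colour are then at distance at most $\frac1N(1-\delta)+1-\frac1N=1-\delta/N$.
This proves the first statement.

Now let $n\geq3$, and let $S$ be equilateral with distance $1$ and $|S|=m$.
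By Lemma~\ref{lem:max} and Sperner's Theorem, $M$ maps $S$ bijectively onto the $r$-subsets of $[N]$, where $r\in\{\lfloor N/2\rfloor,\lceil N/2\rceil\}$.
Note that $2\leq r\leq N-2$.
Let $x_A$ be the point with $M(x_A)=A$.
Given $a\in A$ and $b\notin A$, apply Lemma~\ref{lem:max} to $x_A$ and $x_{A'}$, where $A'=(A\setminus\{a\})\cup\{b\}$.
Part (2) gives $a\in I$, and with the two points interchanged it gives $b\in J$.
By part (1),
\begin{equation}\label{eq:tight}
x_A(a)-x_A(b)=\rho(a,b)\quad\text{and}\quad\rho(a,b)+\rho(b,a)=1\qquad(a\in A,\ b\notin A).
\end{equation}

Thus $\omega(a,b)=\rho(a,b)-\frac12$, defined for $a\neq b$, is antisymmetric.
Let $\theta(a,b,c)=\omega(a,b)+\omega(b,c)+\omega(c,a)$.
Given distinct $a,b,c,d$, choose $A$ that contains $a$ and $c$ but not $b$ or $d$.
By \eqref{eq:tight}, $\rho(a,b)+\rho(c,d)=\rho(a,d)+\rho(c,b)$, which says that $\theta(a,b,c)=\theta(a,d,c)$.
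Since $\theta$ is invariant under cyclic shifts, any one of its arguments may be replaced by an unused index.
Therefore,
\[ \theta(a,b,c)=\theta(d,b,c)=\theta(d,a,c)=\theta(b,a,c)=-\theta(a,b,c), \]
and $\theta=0$.
It follows that $\omega(a,b)=z(a)-z(b)$ for some $z\in\R^N$, and then \eqref{eq:tight} gives $x_A=z+\frac12\one_A$ in $\T^n$.
\end{proof}

\section{Lattice neighbours and random orders}\label{sec:orders}
Let
\[ \C=\{c\in\{-1,0,1\}^N:\Sigma c=0,\ c\neq0\}, \]
so that $|\C|=T_N-1$.
A non-zero integer vector with sum $0$ has a positive and a negative coordinate, so its norm is at least $2$.
Its norm equals $2$ exactly when it belongs to $\C$.
Hence the members of $\C$ have norm $2$ and mutual distances at least $2$, and
\begin{equation}\label{eq:Hlower}
H(\T^n)\geq T_N-1.
\end{equation}

To each $c\in\C$ we attach a random linear order $\prec_c$ on $[N]$.
Call $a\in[N]$ \emph{positive}, \emph{neutral} or \emph{negative} if $c(a)$ is $1$, $0$ or $-1$, respectively.
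There are equally many positive and negative coordinates, and at least one of each.
Make the following three independent choices.
\begin{itemize}
\item Give the positive and neutral coordinates $a$ independent \emph{marks} $t(a)$, uniformly distributed in $(0,1)$.
\item Choose a uniformly random bijection from the negative to the positive coordinates, and give each negative coordinate the mark of its partner.
\item Choose a uniformly random positive coordinate, and call its mark $\tau$.
\end{itemize}
Define the \emph{position} of $a$ by
\[ p(a)=\begin{cases}
\min\{t(a),\tau\} & \text{if $a$ is positive,}\\
t(a) & \text{if $a$ is neutral,}\\
\max\{t(a),\tau\} & \text{if $a$ is negative.}
\end{cases} \]
The order $\prec_c$ lists the coordinates by increasing position.
With probability $1$, ties occur only among positive and negative coordinates at position $\tau$.
There we list the positive coordinates first, and within each sign we list by increasing mark.

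\begin{lemma}\label{lem:order}
The order $\prec_c$ has the following properties, the first three with probability $1$.
\begin{enumerate}
\item Each positive coordinate precedes each negative coordinate.
\item If $c(a)\geq c(b)$ and $t(a)<t(b)$, then $a\prec_c b$.
\item If $a$ is neutral and $t(a)<\tau$, then $a$ precedes all negative coordinates, and all positive $b$ with $t(a)<t(b)$.
\item The marks on $\{a:c(a)\geq0\}$ are independent and uniform, and so are the marks on $\{a:c(a)\leq0\}$.
\item The reverse of $\prec_c$ has the same distribution as $\prec_{-c}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A positive $a$ has $p(a)\leq\min\{t(a),\tau\}$, a negative $a$ has $p(a)\geq\max\{t(a),\tau\}$, and within each of the three classes the order is that of the marks.
This gives (1)--(3).
Part (4) holds because the marks of the negative coordinates are a random permutation of those of the positive coordinates.
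For (5), replace each mark $t$ by $1-t$, invert the bijection, and replace the chosen positive coordinate by its partner.
The result has the distribution of the three choices for $-c$.
Each position $p$ becomes $1-p$, and the rule for ties is reversed.
\end{proof}

\begin{definition}
A vector $c\in\C$ \emph{captures} $x\in\T^n$ if $\norm{c-x}\leq1$, and $a\prec_c b$ whenever
\[ (c-x)(a)-(c-x)(b)=1. \]
The \emph{weight} of $x$ is
\[ W(x)=\sum_{c\in\C}\Pr(c\text{ captures }x). \]
\end{definition}
By Lemma~\ref{lem:order}(5), $c$ captures $x$ with the same probability as $-c$ captures $-x$.
Hence
\begin{equation}\label{eq:sym}
W(-x)=W(x).
\end{equation}
The next lemma is an averaging argument of the kind used in Lubell's proof of Sperner's Theorem \cite{Lubell}.

\begin{lemma}\label{lem:LYM}
If the points of a finite set $S\subset\T^n$ have mutual distances at least $2$, then $\sum_{x\in S}W(x)\leq T_N-1$.
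\end{lemma}
\begin{proof}
Suppose that $c$ captures two distinct points $x,y\in S$.
Since $\norm{y-x}\geq2$, there are $a,b\in[N]$ such that
\[ \bigl[(c-x)(a)-(c-x)(b)\bigr]+\bigl[(c-y)(b)-(c-y)(a)\bigr]\geq2. \]
Each bracket is at most $1$, so both equal $1$.
Then $a\prec_c b$ and $b\prec_c a$, which is impossible.
Thus each $c$ captures at most one point of $S$.
Take expectations and sum over $c\in\C$.
\end{proof}

It remains to show that $W(x)\geq1$ whenever $\norm{x}=2$.

\section{A binomial inequality}\label{sec:binomial}
\begin{lemma}\label{lem:binom}
Let $u\geq1$, $v\geq0$ and $r\geq1$ be integers.
For $\max\{0,r-v\}\leq k\leq r$ put
\[ \lambda_k=\frac{u+\frac{r-k}{k+1}}{u+r-k}\qquad\text{and}\qquad
w_k=\lambda_k\,\frac{\binom{u+r}{k}\binom{v}{r-k}}{\binom{u+v+k}{r}}. \]
Then $\sum_k w_k\geq1$.
\end{lemma}
\begin{proof}
We compare the $w_k$ term by term with a hypergeometric distribution $(q_k)$, which is chosen according to the size of $v$.
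In both cases $\sum_kq_k=1$ by Vandermonde's identity.
We use repeatedly that $\binom{m}{r}/\binom{m-1}{r}=1+\frac{r}{m-r}$ for $m>r$.

\subsection*{Case I}
$v\leq(r-1)u$.
Let
\[ q_k=\binom{u+r}{k}\binom{v}{r-k}\Big/\binom{u+v+r}{r}. \]
Then
\[ \frac{w_k}{q_k}=\lambda_k\prod_{m=u+v+k+1}^{u+v+r}\Bigl(1+\frac{r}{m-r}\Bigr). \]
The product has $r-k$ factors, and in each of them $1\leq m-r\leq u+v\leq ru$.
Since $\lambda_k\geq u/(u+r-k)$,
\[ \frac{w_k}{q_k}\geq\frac{u}{u+r-k}\Bigl(1+\frac1u\Bigr)^{r-k}\geq\frac{u}{u+r-k}\Bigl(1+\frac{r-k}{u}\Bigr)=1. \]

\subsection*{Case II}
$v\geq(r-1)u+1$.
Then $v\geq r$, so $w_k$ is defined for all $0\leq k\leq r$.
Let
\[ q_k=\binom{u+1}{k}\binom{v}{r-k}\Big/\binom{u+v+1}{r}, \]
which vanishes for $k>u+1$.
Since $\lambda_0=1$, we have $w_0=\binom vr/\binom{u+v}{r}\geq q_0$.
For $1\leq k\leq\min\{r,u+1\}$,
\begin{equation}\label{eq:ratio}
\frac{w_k}{q_k}=\frac{\lambda_k(u+r)}{u+1}\,\prod_{l=1}^{k-1}\frac{1+\frac{r-1}{u+1-l}}{1+\frac{r}{u+v+1+l-r}}.
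\end{equation}
The first factor is at least $1$, because
\[ \lambda_k(u+r)=u+\frac{u\cdot k+(r-k)\cdot\frac{u+r}{k+1}}{u+(r-k)}, \]
and the last fraction is a weighted average of the numbers $k\geq1$ and $\frac{u+r}{k+1}\geq1$.

If the product in \eqref{eq:ratio} is not empty, then $r\geq2$, and for each $l\geq1$,
\[ u+v+1+l-r\geq r(u-1)+3>2u. \]
Hence
\[ \frac{r}{u+v+1+l-r}\leq\frac{2(r-1)}{2u}\leq\frac{r-1}{u+1-l}, \]
and each factor of the product is at least $1$.
So $w_k\geq q_k$ for all $k$.
\end{proof}

\section{A tight upper bound for \texorpdfstring{$H(\T^n)$}{H}}\label{sec:H}
The vectors $c$ used below come from the standard rounding procedure for finding nearest points of $A_n$ (Conway and Sloane \cite{CS}).
We have to keep track of the cases where this procedure meets a tie.

\begin{proposition}\label{prop:W}
If $\norm{x}=2$, then $W(x)\geq1$.
\end{proposition}
\begin{proof}
Choose the representative of $x$ with largest coordinate $1$ and smallest coordinate $-1$.
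If $\Sigma\lfloor x\rfloor>0$, then $\Sigma\lceil -x\rceil<0$, and by \eqref{eq:sym} we may replace $x$ by $-x$.
This leaves two cases.

\subsection*{Case I}
$\Sigma\lfloor x\rfloor\leq0\leq\Sigma\lceil x\rceil$.
If $x$ is an integer vector, then $x\in\C$ and $x$ always captures itself.
Otherwise, start with $\lfloor x\rfloor$, and round up the non-integer coordinates of $x$ in decreasing order of their fractional parts until the sum is $0$.
This shows that there are a number $\varphi\in(0,1)$ and an integer $r$ with the following property.
The set $J$ of coordinates with fractional part $\varphi$ satisfies $0\leq r\leq|J|$, and for each $r$-subset $R\subseteq J$ the following vector $c_R$ has sum $0$:
\[ c_R(a)=\begin{cases}
\lceil x(a)\rceil & \text{if $a\in R$ or the fractional part of $x(a)$ exceeds $\varphi$,}\\
\lfloor x(a)\rfloor & \text{otherwise.}
\end{cases} \]
Since $x$ has a coordinate equal to $1$, we have $c_R\neq 0$, so $c_R\in\C$.
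Different sets $R$ give different vectors.

The vector $c_R-x$ equals $1-\varphi$ on $R$ and $-\varphi$ on $J\setminus R$, and lies strictly between these values elsewhere.
Hence $c_R$ captures $x$ if all of $R$ precedes all of $J\setminus R$.
Write $J=J^+\cup J^-$, where $x=\varphi$ on $J^+$ and $x=\varphi-1$ on $J^-$.

\subsection*{Subcase I.i}
$r\leq|J^+|$.
We use only the sets $R\subseteq J^+$.
For $c_R$, the coordinates in $R$ are positive, those in $J^+\setminus R$ are neutral, and those in $J^-$ are negative.
By parts (1) and (2) of Lemma~\ref{lem:order}, $c_R$ captures $x$ if $R$ carries the $r$ smallest marks in $J^+$.
By part (4), this has probability $1/\binom{|J^+|}{r}$.
There are $\binom{|J^+|}{r}$ choices for $R$, so $W(x)\geq1$.

\subsection*{Subcase I.ii}
$r>|J^+|$.
We use only the sets $R=J^+\cup R'$, where $R'\subseteq J^-$ has size $r'=r-|J^+|$.
Now the coordinates in $J^+$ are positive, those in $R'$ are neutral, and those in $J^-\setminus R'$ are negative.
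By parts (1) and (2) of Lemma~\ref{lem:order}, $c_R$ captures $x$ if $R'$ carries the $r'$ smallest marks in $J^-$.
By part (4), this has probability $1/\binom{|J^-|}{r'}$, and again $W(x)\geq1$.

\subsection*{Case II}
$\Sigma\lceil x\rceil=-r$ with $r\geq1$.
Let
\[ U=\{a:x(a)>0\},\qquad V=\{a:x(a)=0\},\qquad Y=\{a:x(a)=-1\}, \]
and put $u=|U|\geq1$ and $v=|V|$.
Since $\Sigma\lceil x\rceil=u-|Y|$, we have $|Y|=u+r$.

Fix $k$ with $\max\{0,r-v\}\leq k\leq r$.
Choose $R'\subseteq Y$ of size $k$ and $R''\subseteq V$ of size $r-k$, and let
\[ R=R'\cup R''\qquad\text{and}\qquad c=\lceil x\rceil+\one_R. \]
Then $c\in\C$.
Its positive coordinates are $U\cup R''$, its negative coordinates are $Y\setminus R'$, and the coordinates in $R'$ and $V\setminus R''$ are neutral.

The vector $c-x$ equals $1$ on $R$ and lies in $[0,1)$ elsewhere.
It can vanish only where $x$ is an integer, hence only inside $U\cup V\cup Y$.
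So $c$ captures $x$ provided that
\begin{equation}\label{eq:need}
a\prec_c b\quad\text{for all }a\in R\text{ and }b\in(U\cup V\cup Y)\setminus R.
\end{equation}
Consider the following two events.
\begin{itemize}
\item[$E_1$:] The set $R$ carries the $r$ smallest marks in $U\cup V\cup R'$.
\item[$E_2$:] All marks in $R'$ are smaller than $\tau$.
\end{itemize}
Together they imply \eqref{eq:need}, by Lemma~\ref{lem:order}.
Indeed, if $b\in V\setminus R''$, use part (2).
If $b\in U$, use part (2) when $a\in R''$ and part (3) when $a\in R'$.
If $b\in Y\setminus R'$, use part (1) when $a\in R''$ and part (3) when $a\in R'$.

The set $U\cup V\cup R'$ has $u+v+k$ elements, none of them negative.
By Lemma~\ref{lem:order}(4),
\[ \Pr(E_1)=1\Big/\binom{u+v+k}{r}. \]
Given $E_1$, the marks on $R$ are in uniformly random order.
The coordinate that determines $\tau$ is uniform in $U\cup R''$ and independent of the marks.
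If it lies in $U$, then $E_2$ holds.
If it lies in $R''$, then $E_2$ holds with probability $1/(k+1)$.
Therefore,
\[ \Pr(E_2\mid E_1)=\frac{u+\frac{r-k}{k+1}}{u+r-k}=\lambda_k. \]

There are $\binom{u+r}{k}\binom{v}{r-k}$ choices for $R'$ and $R''$.
As $k$, $R'$ and $R''$ vary, the vectors $c$ are distinct.
Hence $W(x)\geq\sum_kw_k\geq1$ by Lemma~\ref{lem:binom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Let $S$ be a set of vectors of norm $2$ with mutual distances at least $2$.
By Proposition~\ref{prop:W} and Lemma~\ref{lem:LYM},
\[ |S|\leq\sum_{x\in S}W(x)\leq T_N-1. \]
The reverse inequality is \eqref{eq:Hlower}.
\end{proof}

\section{A discrete Brunn--Minkowski inequality and colourings}\label{sec:chi}
Let $L$ be the image of $\Z^N$ in $\T^n$.
All distances in $L$ are integers.
We follow the approach of \cite{BBMP}, which rests on the following estimate.

\begin{lemma}\label{lem:BM}
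If $C\subset L$ is non-empty and has diameter at most $1$, then $|(C+B)\cap L|\geq2^n|C|$.
\end{lemma}
\begin{proof}
Let $m=|C|$.
An integer vector of norm at most $1$ cannot have both a positive and a negative coordinate.
Hence the integer representatives of the points of $C$ form a chain $\dots<c_0<c_1<\cdots$ in the coordinatewise order, and $c_{i+m}=c_i+\one$.
Choose $a_i\in[N]$ with $c_{i+1}(a_i)>c_i(a_i)$ and $a_{i+m}=a_i$, and let
\[ D_i=\{c_i+\one_A:A\subseteq[N]\setminus\{a_i\}\}. \]
Then $|D_i|=2^n$ and $D_{i+m}=D_i+\one$.
The sets $D_i$ are pairwise disjoint, since coordinate $a_i$ equals $c_i(a_i)$ on $D_i$ and is larger on each $D_l$ with $l>i$.
It follows that $D_1\cup\dots\cup D_m$ maps injectively into $(C+B)\cap L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chi}]
For a positive integer $s$, let $L_s=sB\cap L$, so that $|L_s|=(s+1)^N-s^N$.
Suppose that $A\subseteq L_s$ contains no two points at distance $2$.
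By the triangle inequality, being at distance at most $1$ is an equivalence relation on $A$.
Distinct classes $C$ are at distance at least $3$, so the sets $(C+B)\cap L$ are disjoint subsets of $L_{s+1}$.
By Lemma~\ref{lem:BM}, $|A|\leq2^{-n}|L_{s+1}|$.

Any admissible colouring of $L$ therefore uses at least $2^n|L_s|/|L_{s+1}|$ colours, and this tends to $2^n$ as $s\to\infty$.
After scaling we obtain $\chi(\T^n)\geq2^n$.
The bound $\chi(\T^n)\leq2^n$ is proved in \cite{Rosenmann}.
\end{proof}

\end{document}
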